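# Weisfeiler–Leman reaches fractional hypertree width, but not adaptive or submodular width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aivasiliotis, Chen, Göbel, Lanzinger, Roth and Schneider characterised homomorphism indistinguishability over structures of bounded generalised hypertree width by a colour refinement algorithm. They asked for extensions to fractional hypertree width and to adaptive width. For every real $k\ge1$, we give a refinement that exactly matches fractional hypertree width at most $k$ and runs in time $O(N^k\log N)$. Its second level is not subsumed by any fixed level of the earlier algorithms. For adaptive and submodular width no such algorithm exists: for every integer $k\ge4$, indistinguishability is undecidable over a fixed signature.

## 1. Known and new results

Two structures $A,B$ are *indistinguishable over* a class $\mathcal F$ if $\hom(F,A)=\hom(F,B)$ for all $F\in\mathcal F$. For graphs of treewidth at most $k$, this relation is decided by the $k$-dimensional Weisfeiler–Leman algorithm [5, 6]. Scheidt and Schweikardt [13] obtained an analogue for acyclic relational structures. To our knowledge, the strongest results for hypertree widths are the following two theorems of [1], for integers $k\ge1$.

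- **(A)** The algorithm $k$-RCR decides indistinguishability over the connected structures of generalised hypertree width at most $k$. This is the main theorem of [1].
- **(B)** The algorithm $k$-frac-RCR decides indistinguishability over the connected structures with a *pure* fractional hypertree decomposition of width at most $k$. In a pure decomposition, each bag is the union of the tuples used to cover it.

Unrestricted fractional hypertree width, and wider classes such as bounded adaptive width, are left open in [1]. We answer the first question positively and the second negatively.

**Theorem 1.** Fix a signature and a real $k\ge1$. The refinement $\mathrm{FR}_k$ of Section 3 distinguishes $A$ and $B$ if and only if $\hom(F,A)\ne\hom(F,B)$ for some connected $F$ with $\mathrm{fhw}(F)\le k$. It runs in time $O(N^k\log N)$, where $N$ is the total number of tuples.

Thus the running time that [1] obtains for generalised hypertree width suffices for fractional hypertree width. The gain in distinguishing power is unbounded.

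**Theorem 2.** For every integer $k\ge1$ there are a signature and two structures distinguished by $\mathrm{FR}_2$, but by neither $k$-RCR nor $k$-frac-RCR.

**Theorem 3.** There is a finite signature with the following property. For every integer $k\ge4$, given an instance of Post's correspondence problem (PCP), one can compute structures $A_0,A_1$ such that:

1. if the instance is solvable, some connected $F$ with $\mathrm{subw}(F)\le k$ has $\hom(F,A_0)\neq\hom(F,A_1)$;
2. otherwise, every $F$ with $\mathrm{adw}(F)\le k$ has $\hom(F,A_0)=\hom(F,A_1)$.

Hence indistinguishability over the structures of width at most $k$ is undecidable for adaptive width, submodular width, and every width measure between them.

The intermediate measures include normal, linear and entropic width (see [8]). Theorem 3 makes no claim for $k<4$.

Over a fixed signature, all these classes have bounded treewidth. Undecidability at bounded treewidth was known for a specially constructed graph class [3]. For $\mathrm{CMSO}_2$-definable graph classes of bounded treewidth the problem is decidable [14].

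## 2. Preliminaries

Structures are finite and, as in [1], have no isolated elements. A *fact* is a tuple in one of the relations. We often treat it as its set of entries. A *tree decomposition* assigns bags $B_x$ to the nodes of a tree so that every fact lies in a bag and the nodes containing any given element form a subtree.

Let $\rho_F^*(X)$ be the least total weight of a nonnegative weighting of facts that covers each element of $X$ with weight at least 1. The *fractional hypertree width* $\mathrm{fhw}(F)$ is the minimum of $\max_x\rho_F^*(B_x)$ over tree decompositions. Integral weights give generalised hypertree width.

A *polymatroid* is a monotone submodular set function $b$ with $b(\emptyset)=0$. The *submodular width* is
$$\mathrm{subw}(F)=\sup_b\ \min_{\text{tree decompositions}}\ \max_x b(B_x),$$
where $b$ ranges over polymatroids that are at most 1 on every fact. The *adaptive width* $\mathrm{adw}(F)$ allows only those $b$ that are sums of nonnegative vertex weights [9]. We have $\mathrm{adw}\le\mathrm{subw}\le\mathrm{fhw}$.

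We use two standard tools.

*Helly property.* The nodes whose bags meet a connected vertex set form a subtree. Pairwise intersecting subtrees have a common node.

*Binary form.* Fix a set $O$ of facts. For $W\subseteq O$, let $\partial W$ be the set of vertices occurring in both $W$ and $O\setminus W$. By duplicating bags, we can make a decomposition rooted, with at most two children per node, and assign each fact of $O$ to its own leaf containing it. Let $W_x$ be the set of facts assigned at or below $x$. Then $\partial W_x$ lies in $B_x$ and in the bag of the parent of $x$.

## 3. The fractional refinement

Let $r$ be the maximum arity and $\ell=\lfloor kr\rfloor$. Call $X\subseteq A$ *small* if $\rho_A^*(X)\le k$. Call a decomposition small if all its bags are small. Small sets have three properties.

- **(S1)** Facts and subsets of small sets are small. Small sets have at most $\ell$ elements.
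- **(S2)** Homomorphisms map small sets to small sets, since a cover can be pushed forward.
- **(S3)** Let $X$ be small. Form $A^X$ by copying every fact that meets $X$, replacing its entries outside $X$ by fresh elements. Then $X$ is small in $A^X$. So $A^X$ has a small decomposition with central bag $X$ and one leaf per fact. It maps to $A$ by a homomorphism fixing $X$.

A *position* is a tuple $\bar a$ of length $j\in\{0,\dots,\ell\}$ whose entries form a small set. For $j'\le\ell$ and any map $\pi:[j']\to[j]$, the tuple $\bar a\pi=(a_{\pi(1)},\dots,a_{\pi(j')})$ is again a position.

**The algorithm $\mathrm{FR}_k$.** The colour $\chi_0(\bar a)$ records the length of $\bar a$ and the relations containing it. Put
$$\chi_{i+1}(\bar a)=\Big(\big(\chi_i(\bar a\pi)\big)_\pi,\ \{\!\{\chi_i(\bar ab):\bar ab\text{ is a position}\}\!\}\Big).$$
Run this on the positions of $A$ and those of $B$ in parallel, until the joint partition is stable. The algorithm *distinguishes* $A$ and $B$ if their empty tuples receive different colours.

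### Proof of Theorem 1

Homomorphism counts multiply over components, and the components of a structure with a small decomposition have small decompositions. So we may ignore connectivity.

**Colours determine counts.** By (S1), a structure $F$ with $\mathrm{fhw}(F)\le k$ has a small nice decomposition: its root and leaf bags are empty, and its inner nodes are introduce, forget or join nodes.

Enumerate $B_x$ as $\bar z$, and let $F_x$ be induced by the bags at or below $x$. For a position $\bar a$ of $A$ or $B$, let $f_x(\bar a)$ count the homomorphisms from $F_x$ to that structure which send $\bar z$ to $\bar a$ and send each of these bags to a small set. By induction, $f_x(\bar a)$ depends only on the stable colour of $\bar a$:

- At a leaf it is 1.
- At a join node it is the product of the children's values.
- At an introduce node it is the child's value on a subtuple, multiplied by indicators of conditions $\bar a\pi\in R$.
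- At a forget node it is the sum of the child's values over all positions $\bar ab$.

By (S2), the value at the root counts all homomorphisms from $F$.

**Counts determine colours.** We use interpolation in the style of Dvořák [6]. A *pointed pattern* is a structure $F$ with a tuple $\bar z$, possibly with repetitions, lying in one bag of a small decomposition. Its function maps $\bar a$ to the number of homomorphisms sending $\bar z$ to $\bar a$. By (S2), this function vanishes outside positions. Let $V_j$ be the real span of these functions on the length-$j$ positions of $A$ and $B$ together.

Take pointed patterns $(F,\bar z)$ and $(F',\bar z')$ with functions $f$ and $f'$. Identify each $z'_i$ with $z_{\pi(i)}$ and join the two distinguished bags by a tree edge. By (S2), the result is a pointed pattern. Its function is
$$\bar a\mapsto f(\bar a)f'(\bar a\pi).\tag{1}$$
In particular, $V_j$ is closed under products.

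By (S3), for every position some pointed pattern is positive there. Summing these gives a strictly positive $w\in V_j$. Some polynomial without constant term equals 1 on the finitely many values of $w$, so $1\in V_j$. Consequently, $V_j$ contains the indicator of every level set of each of its members. By (1) and linearity, it also contains $\bar a\mapsto f'(\bar a\pi)$ for all $f'\in V_{j'}$.

Dropping the last distinguished entry shows that, for $f\in V_{j+1}$, the function $\bar a\mapsto\sum_b f(\bar ab)$ lies in $V_j$, where the sum is over positions $\bar ab$. Single facts give the indicators of the relations. By induction on rounds, the indicator of every colour class lies in the corresponding $V_j$.

If all counts agree, every member of $V_0$ has the same value on the two empty tuples. These tuples therefore have the same colour.

**Running time.** We use two known results.

- A fixed join query with fractional edge cover number at most $k$, on relations of size at most $N$, has at most $N^k$ answers. They can be listed in time $O(N^k\log N)$ [7, 10].
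- The stable colouring of a coloured digraph with $s$ vertices and arcs can be computed in time $O(s\log s)$ [2].

A basic optimal cover of a small set uses at most $\ell$ facts. Record their relation symbols and the coordinates at which the elements of the set occur. This describes one of constantly many joins of projections of relations, each with cover number at most $k$. Conversely, every answer to such a join is small. So there are $O(N^k)$ positions, and they can be listed within the time bound.

Form the digraph with labelled arcs $\bar a\to\bar a\pi$ and $\bar a\to\bar ab$, encoding arc labels by subdivision. It has size $O(N^k)$, because each nonempty position extends just one position. Refinement by out-neighbours on this digraph computes the stable partition of $\mathrm{FR}_k$. ∎

The same proof works for integral covers and gives a refinement for generalised hypertree width.

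## 4. Parity lifts and the separation

We use a version of the Cai–Fürer–Immerman construction [4], analysed by linear algebra as in [12].

Let $P$ be a structure whose facts have no repeated entries. Give each element its own finite set of variables over $\mathbb F_2$. Let some facts carry a linear form in the variables of their entries, and call one of these facts *twisted*.

For $\epsilon\in\{0,1\}$, the elements of the lift $A_\epsilon$ are pairs consisting of an element of $P$ and an assignment to its variables. Its facts are the lifts of facts of $P$ on which the form, if there is one, has value 0. For the twisted fact, the required value is $\epsilon$ instead.

Given a homomorphism $\varphi:F\to P$, call $\varphi(u)$ the *colour* of $u$. Give $u$ private copies of the variables of its colour, and pull the forms back to $F$. A *certificate* is a set of form-carrying facts of $F$ whose forms sum to zero and which contains an odd number of facts mapped to the twisted fact.

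**Lemma 4.** $\hom(F,A_0)\ne\hom(F,A_1)$ if and only if some $\varphi:F\to P$ has a certificate.

*Proof.* The lifts of $\varphi$ to $A_0$ are the solutions of a homogeneous linear system. Its lifts to $A_1$ solve a system with the same left-hand sides. The second system has either equally many solutions or none. It has none exactly when some of its equations sum to $0=1$. Sum over $\varphi$. ∎

### Proof of Theorem 2

Let $P$ have facts $e_1,\dots,e_{4k}$. Each $2k$-subset $S\subseteq[4k]$ is an element, lying in $e_i$ exactly when $i\in S$. Each fact also has one private element. Weight $1/(2k)$ on every fact covers all non-private elements. A star decomposition therefore gives $\mathrm{fhw}(P)\le2$.

Give $S$ a variable $x_{S,\{i,j\}}$ for each pair $\{i,j\}\subseteq S$. The form of $e_i$ is the sum of all variables whose pair contains $i$. Twist $e_1$. The set of all facts is a certificate for the identity map, so $\mathrm{FR}_2$ distinguishes the lifts.

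Suppose $k$-RCR or $k$-frac-RCR distinguishes them. Take a pattern $F$ and a decomposition supplied by (A) or (B), and a map $\varphi$ with a certificate $O$. The image of every bag is covered by $k$ facts of $P$. For (A) this is immediate. For (B), the image is a union of facts with $\rho^*\le k$, and each of these facts needs weight 1 to cover its private element.

For $W\subseteq O$, let $c_i(W)$ be the parity of the number of its facts mapped to $e_i$. If $\partial W$ has no vertex of colour $S$, summing the coefficients of all copies of $x_{S,\{i,j\}}$ shows that $c(W)$ is constant on $S$.

Hence $c(O)$ is all ones, and in binary form each $c(W_x)$ is constant outside a set of $k$ indices. Its Hamming weight is thus at most $k$ or at least $3k$. But a lowest node of Hamming weight greater than $k$ has Hamming weight at most $2k$, a contradiction. ∎

## 5. The construction for Theorem 3

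The intended patterns consist of a *rim*, closed into a cycle by a long *wire*, together with some heavy apex vertices. Any decomposition must cut the wire in a bag that is already almost full, but it may choose where to cut. The dual linear program, which certifies that some cut is always affordable, will spell out a PCP solution.

Fix $k\ge4$ and put
$$p=2k,\qquad M=10k+1,\qquad n=4^{M+1}Mp,\qquad h=120,\qquad d=16h.$$

### The control digraph

A PCP instance is a list of pairs of words over $\{1,2\}$. A solution is a nonempty sequence of pairs whose two concatenations agree. Solvability is undecidable [11].

We encode words by base-3 expansions. The empty word has value 0, and appending the digit $c$ acts as $\xi\mapsto\xi/3+c$. Distinct words have distinct values in $[0,3]$.

The digraph $\Lambda$ contains paths $\alpha_0\to\alpha_1\to\alpha_2$ and $\omega_2\to\omega_1\to\omega_0$. For each pair of words, add a directed path from $\alpha_2$ to $\omega_2$ and a directed cycle through $\omega_2$. Each has fresh inner nodes and at least six arcs.

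Each added arc carries an affine map $T$ of $[0,3]^2$, which is either the identity or appends one digit to one coordinate. Along each added path or cycle, these maps append its pair of words. The underlying graph of $\Lambda$ has girth at least 6.

Write $\langle\xi\rangle=(1,\xi_1,\xi_2,-1-\xi_1-\xi_2)$. Each arc has a set of *types* $(\tau,\tau')\in\mathbb Z^4\times\mathbb Z^4$:

| Arc | Types |
|---|---|
| $\alpha_0\alpha_1$ | $(0,\langle0\rangle)$ |
| $\alpha_1\alpha_2$ | $(\langle0\rangle,\langle0\rangle)$ |
| arc carrying $T$ | $(\langle\xi\rangle,\langle T\xi\rangle)$ for $\xi\in\{0,3\}^2$ |
| $\omega_2\omega_1$ | $(\langle\xi\rangle,\langle0\rangle)$ for $\xi\in\{(0,0),(3,3)\}$ |
| $\omega_1\omega_0$ | $(\langle0\rangle,0)$ |

Each $\tau$ and $\tau'$ has coordinate sum 0, entries in $[-7,7]$, and $\ell_1$-norm at most 14.

### The base structure $P$

The elements are:

- *apexes* $a_1,\dots,a_p$, indexed modulo $p$ and paired into *pads* $\Pi_l=\{a_{2l-1},a_{2l}\}$ for $l\in[k]$;
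- *rim vertices* $v_0,\dots,v_n$;
- *light vertices*, forming one block $Y_\beta$ for each node $\beta$ of $\Lambda$. A block consists of four groups of $2h$ vertices.

For an arc $q=\beta\gamma$, put $X_q=Y_\beta\cup Y_\gamma$, so $|X_q|=d$. For a type $(\tau,\tau')$ of $q$, a *tile* is any subset of $X_q$ with $h-\tau_j$ vertices in group $j$ of $Y_\beta$ and $h+\tau'_j$ vertices in group $j$ of $Y_\gamma$, for all $j$. Every tile has $d/2$ vertices.

Each rim vertex $v$ has one variable $x_v$. The apex $a_j$ has a variable $x_i$ for each $1\le i\le n-p$ with $i\equiv j\pmod p$. Read $x_i$ as 0 outside this range. A light vertex $u$ has a variable $x_{u,q}$ whenever $u\in X_q$. Put $x(q)=\sum_{u\in X_q}x_{u,q}$.

In the following list of facts, $q,q'$ range over consecutive arcs.

| Kind | Fact | Form |
|---|---|---|
| rim fact of index $i\in[n]$ | $\{v_{i-1},v_i,a_i\}$ | $x_{v_{i-1}}+x_{v_i}+x_{i-p}+x_i$ |
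| wire | $X_q\cup X_{q'}$ | $x(q)+x(q')$ |
| end | $\{v_n\}\cup X_{\alpha_0\alpha_1}$ | $x_{v_n}+x(\alpha_0\alpha_1)$ |
| end | $\{v_0\}\cup X_{\omega_1\omega_0}$ | $x_{v_0}+x(\omega_1\omega_0)$ |
| auxiliary | $\Pi_l$ for all $l$ | none |
| auxiliary | $\Pi_l\cup\{v_i\}$ and $\Pi_l\cup X_q\cup X_{q'}$ for $l=1,2$ | none |
| auxiliary | $\Pi_l\cup e$ for $l=3,4$ and every tile $e$ | none |

Order each fact arbitrarily and use one relation symbol per arity. Arities are at most $24h+2$, so the signature is fixed. Twist the rim fact of index 1, and let $A_0,A_1$ be the lifts. The auxiliary facts ensure that they have no isolated elements.

## 6. A solution gives a pattern of submodular width at most $k$

**Lemma 5.** Let $g$ be a polymatroid on a disjoint union $X$ of eight groups of size $2h$. For $u\in\{0,\dots,2h\}^8$, let $G(u)$ be the average of $g$ over the sets with $u_j$ elements in group $j$. Define the *price* of group $j$ as
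$$\pi_j=G((h+1)\mathbf e_j)-G(h\mathbf e_j).$$
If $\delta\in[-7,7]^8$ is integral and $\|\delta\|_1\le28$, then
$$G(h\mathbf1+\delta)\ge\tfrac12g(X)+\delta\cdot\pi.$$

*Proof.* The marginal $m_j(u)=G(u+\mathbf e_j)-G(u)$ is nonincreasing in $u$. Indeed, order each group randomly. Then $m_j(u)$ is the expected gain from adding the last element of group $j$ to the union of the initial segments of lengths $u$, and submodularity applies.

Put $\Gamma=G(h\mathbf1)-g(X)/2$. Along any increasing lattice path from $0$ to $h\mathbf1$,
$$2\Gamma=\sum_{\text{steps }u\to u+\mathbf e_j}\big(m_j(u)-m_j(u+h\mathbf1)\big),$$
and all terms are nonnegative. Recall that $h=120$. A path beginning with 113 steps in direction $j$ gives
$$m_j(113\mathbf e_j)-m_j(h\mathbf1)\le2\Gamma/113.$$
A path taking 113 such steps from $7\cdot\mathbf1$ gives
$$m_j(h\mathbf1)-m_j(127\cdot\mathbf1)\le2\Gamma/113.$$

So the interval $[m_j(127\cdot\mathbf1),m_j(113\mathbf e_j)]$ has length at most $4\Gamma/113$. It contains $\pi_j$ and every $m_j(u)$ with $u\in[113,127]^8$. Walking from $h\mathbf1$ to $h\mathbf1+\delta$ in at most 28 steps yields
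$$G(h\mathbf1+\delta)\ge G(h\mathbf1)+\delta\cdot\pi-\tfrac{112}{113}\Gamma\ge\tfrac12g(X)+\delta\cdot\pi.\qquad∎$$

### Proof of Theorem 3(1)

A solution gives a directed walk $\beta_0=\alpha_0,\dots,\beta_L=\omega_0$ in $\Lambda$. Set $\tau_0=\tau_L=0$ and $\tau_1=\tau_{L-1}=\langle0\rangle$. For $2\le i\le L-2$, set $\tau_i=\langle\xi\rangle$, where $\xi$ is the pair of values reached at step $i$. Each $(\tau_{i-1},\tau_i)$ is then a convex combination of types of the arc $\beta_{i-1}\beta_i$.

Build $F$ from the set $K$ of apexes, the rim, and a fresh copy $Y_i$ of $Y_{\beta_i}$ for each $i$. Put $X_i=Y_{i-1}\cup Y_i$. Include the facts listed in Section 5, with this walk in place of $\Lambda$. The structure $F$ is connected and maps to $P$. Every variable occurs in zero or two of its forms, so its form-carrying facts are a certificate. By Lemma 4, $F$ distinguishes the lifts.

Let $b$ be a polymatroid that is at most 1 on the facts of $F$. Put $\zeta_l=1-b(\Pi_l)\ge0$ and $g(Y)=b(K\cup Y)-b(K)$. Then $g$ is a polymatroid, and submodularity gives
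$$b(K)\le k-\zeta_1-\zeta_2-\zeta_3-\zeta_4,\qquad g(Y)\le\zeta_l\ \text{ if }\Pi_l\cup Y\text{ is a fact}.\tag{2}$$

A price depends only on the restriction of $g$ to its group. So each block $Y_i$ has a well-defined price vector $\pi^{(i)}\in\mathbb R^4$. Let $g_{\max}$ be the largest value of $g$ on a tile. Lemma 5 and the convex combinations above give
$$g_{\max}\ge\tfrac12g(X_i)-\tau_{i-1}\cdot\pi^{(i-1)}+\tau_i\cdot\pi^{(i)}.$$
The price terms cancel when we sum over $i$. Hence some $i$ has $g(X_i)\le2g_{\max}\le\zeta_3+\zeta_4$.

Take the path decomposition with the following bags, in order:

- $K\cup\{v_n\}\cup X_j\cup X_{j+1}$ for $j=1,\dots,i-1$;
- $K\cup\{v_j,v_{j-1}\}\cup X_i$ for $j=n,\dots,1$;
- $K\cup\{v_0\}\cup X_j\cup X_{j+1}$ for $j=i,\dots,L-1$.

By (2), each bag has $b$-value at most $b(K)+\zeta_1+\dots+\zeta_4\le k$. Thus $\mathrm{subw}(F)\le k$. ∎

## 7. The structure of a distinguishing pattern

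Now let $F$ be arbitrary, and let $\varphi:F\to P$ have a certificate $O$. Vertices and facts of $F$ inherit their kinds from $P$. A rim vertex of colour $v_i$ has *index* $i$. A *copy* of $X_q$ is a set mapped bijectively onto $X_q$.

Define vertex weights $\mu$ by colour:

| light | rim | apex in $\Pi_1,\Pi_2$ | apex in $\Pi_3,\Pi_4$ | other apex |
|---|---|---|---|---|
| $1/(20d)$ | $1/10$ | $9/20$ | $39/80$ | $1/2$ |

Every fact has weight at most 1. Among facts containing light vertices, only the padded tiles have weight exactly 1. Call a decomposition *cheap* if all its bags have weight at most $k$. The $p$ apex colours have total weight $k-1/4$, which gives:

**(W)** A bag of a cheap decomposition that contains all apex colours has exactly one apex of each colour and at most two rim vertices. If it has two rim vertices, it has at most $d$ light vertices.

**Proposition 6.** Suppose $F$ has a cheap decomposition. Then there is a graph $G$ whose vertices include a set $U$ of light vertices of $F$ and two further vertices $s,t$, such that:

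- **(a)** vertices of $U$ that share a fact of $F$ are adjacent;
- **(b)** every $Z\subseteq U$ separating $s$ from $t$ contains a copy of some $X_q$;
- **(c)** every cheap decomposition has a bag of weight exactly $k$ whose light vertices form an $s$–$t$ separator $Z\subseteq U$ of size $d$.

The point is that one graph $G$ serves all cheap decompositions. The proof has five steps.

### Step 1: fixing the apexes

Let $O_r$ be the set of rim facts in $O$. Boundaries $\partial W$ are now taken within $O_r$. For $W\subseteq O_r$, let $c(W)\in\mathbb F_2^n$ record the parity of the number of facts of each index. It *jumps at* $i$ if $c_i\ne c_{i+1}$.

A rim vertex of index $0<i<n$ has even degree in $O_r$. The word $c(W)$ jumps at $i$ exactly when an odd number of these vertices have odd degree in $W$. All such odd-degree vertices lie in $\partial W$. In particular, $c(O_r)$ is all ones.

Call $W$ *mixed* if $c(W)$ contains $p$ consecutive zeros and $p$ consecutive ones. If $\partial W$ has no apex of colour $a_j$, summing the coefficients of the copies of $x_i$ gives $c_i=c_{i+p}$ for all $i\equiv j\pmod p$ with $i\le n-p$. Therefore **the boundary of a mixed set contains every apex colour.**

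Put a cheap decomposition in binary form for $O_r$. Let the *load* of a node $x$ be the Hamming weight of $c(W_x)$. Set $\theta_j=4^{M-j}Mp$ for $0\le j\le M$, so that $n=4\theta_0$.

Choose a lowest node $x_0$ of load at least $\theta_0$, and descend from it, always choosing a child of largest load. The load at most halves in each step. Let $x_j$ be the first node on this path with load below $2\theta_j$. Its load lies in $[\theta_j,2\theta_j)$.

Every word on the path from $x_0$ to $x_M$ has at least $Mp$ zeros and at least $Mp$ ones. It has at most $M-1$ jumps, since a bag holds at most $10k$ rim vertices. So all the sets $W_x$ on this path are mixed. By (W), all its bags contain the same set $K$ of $p$ apexes and no other apex.

Let $H$ be the graph on the non-light vertices outside $K$, with two vertices adjacent if they share a fact of $O_r$. Call a set *full* if it is connected in $H$ and each apex of $K$ shares a fact of $O_r$ with one of its vertices.

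For $D\subseteq V(H)$, let $W(D)$ be the set of facts of $O_r$ meeting $D$. Given a set $S$ of rim vertices, partition $O_r$ into *$S$-pieces*: the nonempty sets $W(D)$ for components $D$ of $H-S$, and the individual facts contained in $K\cup S$. Each piece has boundary in $K\cup S$. Every set with boundary in $K\cup S$ is a union of pieces. A mixed piece is $W(D)$ for a full $D$.

**(P)** If $\partial W\subseteq K\cup S$ with $|S|\le4$, and $c(W)$ has at least $10p$ zeros and $10p$ ones, then the word of some piece of $W$ has $2p$ consecutive zeros and $2p$ consecutive ones.

Indeed, the indices of $S$ cut $[n]$ into at most five intervals, on each of which the word of every piece is constant. Two intervals of length at least $2p$ receive different values from $W$, and hence from one of its pieces.

### Step 2: $K$ cannot be separated

For $0\le j<M$, the word of $W_{x_j}\setminus W_{x_{j+1}}$ has Hamming weight between $2Mp$ and $5n/8$. The boundary of this set lies in $K$ together with at most four rim vertices. These $M$ sets of facts are disjoint, so (P) gives $M$ disjoint full sets.

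If two apexes of $K$ shared no bag of some cheap decomposition, a bag between their subtrees would meet all $M$ full sets. It would weigh at least $M/10>k$. Hence every cheap decomposition has a bag containing $K$.

The Helly property also gives:

**(T)** If a bag of a cheap decomposition contains $K$ and distinct rim vertices $w_1,w_2$, then no full set avoiding $w_1,w_2$ is adjacent in $H$ to both.

Otherwise some bag would contain $K,w_1,w_2$ and a third vertex of $H$, contradicting (W).

### Step 3: two sides of the rim

Apply (P) to $W_{x_0}$, with $S$ the rim vertices in $B_{x_0}$. We obtain a full component $D_2$ of $H-S$. Its word has a jump, so by (W) and (T) it is adjacent to exactly one vertex $m\in S$. Thus $D_2$ is a component of $H-m$, the vertex $m$ has odd degree in $W_2:=W(D_2)$, and the index of $m$ lies in $[2p,n-2p]$.

Let $D_1$ be the component of $H$ containing $m$, with $D_2$ removed. It is connected. Put $W_1=W(D_1)\setminus W_2$. Both $W_1$ and $W_2$ have boundary in $K\cup\{m\}$ and odd degree at $m$. So both are mixed, and $D_1$ is full too.

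Call a rim vertex *central* if its index lies in $[p,n-p]$.

**(C)** If a bag of a cheap decomposition contains $K$, a vertex $w_1\in D_1$ and a vertex $w_2\in D_2$, then $w_1,w_2$ are central rim vertices.

They are rim vertices by (W). Suppose $w_l$ is not central, so that $w_l\ne m$. Some $\{m,w_l\}$-piece of $W_l$ has odd degree at $m$. Its word jumps at the index of $m$ and nowhere else within distance $p$, so it is mixed. This gives a full set $D\subseteq D_l\setminus\{m,w_l\}$ adjacent to $m$.

Take a path from $w_1$ to $w_2$ in $H$. It passes through $m$. If $m\ne w_1$, then $D$ together with the interior of this path contradicts (T). If $m=w_1$, then $l=2$ and $D$ is a component of $D_2-w_2$. It is then adjacent to both $w_1$ and $w_2$, again contradicting (T).

### Step 4: the graph $G$

An *end* is an end fact in $O$. It is located *at* its unique rim vertex. A rim vertex of index $0$ or $n$ lies in equally many ends and facts of $O_r$, modulo 2. Hence, if $S$ consists of central vertices and $D$ is a component of $H-S$, the number of ends at $D$ has parity
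$$c_1(W(D))+c_n(W(D)).$$
It is even for every component of $H$. It is odd for $D_2$, and therefore also for $D_1$.

Delete all central vertices from $H$, and call the resulting components *cells*. Call a cell odd or even according to its number of ends. The word of a cell is constant on its first $p$ places and on its last $p$ places. Thus **every odd cell is full.**

Define disjoint *clusters* as follows. The cluster $s$ is the union of the odd cells in $D_1$, and $t$ is the union of the odd cells in $D_2$. Each even cell in $D_1\cup D_2$ is a cluster, as is each other component of $H$. Every end is at a cluster.

The set of all wire and end facts of $O$ has these two properties:

1. every light variable has coefficient zero in the sum of their forms;
2. the number of ends is odd at $s$ and at $t$, and even at every other cluster.

Let $C$ be an inclusion-minimal subset with both properties, and let $U$ be its set of light vertices. The vertices of $G$ are $U$ and the clusters. Join two vertices of $U$ if they share a fact of $F$. Join a cluster to all light vertices of the ends of $C$ located at it. This gives (a).

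**(E)** If $C'\subseteq C$ has an odd number of ends, then the light vertices with a variable of nonzero coefficient in $C'$ include a copy of some $X_q$.

Indeed, a wire form involves two arcs and an end form involves one. So some arc $q$ is involved an odd number of times. For each $u\in X_q$, the coefficients of the copies of $x_{u,q}$ then sum to 1.

To prove (b), let $Q$ be the component of $s$ in $G-Z$. Each fact of $C$ gives a clique of $G$, once its rim vertex, if any, is replaced by its cluster. Let $C'$ consist of the facts whose cliques meet $Q$. Since $t\notin Q$, it has an odd number of ends. Its light vertices lie in $Q\cup Z$, and the variables of those in $Q$ have coefficient zero. Apply (E).

### Step 5: proof of (c)

Take a cheap decomposition, and contract tree edges until no bag is contained in a neighbouring bag. The sets $D_1,D_2$ are full and adjacent. By Step 2 and the Helly property, some bag contains $K$ and meets both. Call such nodes *special*.

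By (W) and (C), a special node $x$ has
$$B_x=K\cup\{w_1,w_2\}\cup Z,$$
where $w_l\in D_l$ is central and $Z$ consists of at most $d$ light vertices. Every cell, and every cluster other than $s,t$, is connected and avoids $B_x$. It therefore occurs in just one branch of the tree at $x$.

Assign each fact of $C$ to a bag containing it. No end is assigned to a special node. Give each branch at $x$ the *parity pair* counting its ends at $s$ and at $t$ modulo 2. These pairs sum to $(1,1)$.

If the branch through a neighbour $x'$ has an end at $s$, it contains an odd cell of $D_1$. That cell is full, and it is joined to $w_1$ inside $D_1$. The same reasoning applies to $t$, so
$$\text{an end at }s\text{ forces }K\cup\{w_1\}\subseteq B_{x'},\qquad \text{an end at }t\text{ forces }K\cup\{w_2\}\subseteq B_{x'}.\tag{3}$$

If a branch has pair $(1,1)$, move into it. By (3) the new node is special. The branch leading back has pair $(0,0)$, so we never return. We therefore reach a special node $x$ with no branch of pair $(1,1)$.

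This node has branches of pairs $(1,0)$ and $(0,1)$, through neighbours $x',x''$. Let $C',C''$ be their sets of facts. Each has an even number of ends at every cluster other than $s,t$, and hence an odd number of ends in total.

A light vertex with a nonzero coefficient in $C'$ also occurs outside $C'$, so it lies in $Z\cap B_{x'}$. By (E), $Z$ is exactly a copy of some $X_q$, and $Z\subseteq B_{x'}$. Likewise, $Z\subseteq B_{x''}$. In particular, $B_x$ has weight $k$.

The argument for (E) shows that $q$ is the only arc involved an odd number of times in $C'$. Since $Z$ has at most one vertex of each colour, the light part of the sum of the forms of $C'$ is exactly $\sum_{u\in Z}x_{u,q}$. The same holds for $C''$. Thus $C'\cup C''$ has properties 1 and 2, and minimality gives $C=C'\cup C''$.

Since $B_x\not\subseteq B_{x'}$, (3) shows that $C'$ has no end at $t$. Similarly, $C''$ has no end at $s$. Assign $s$ to the first branch and $t$ to the second. Assign every other non-isolated vertex of $G-Z$ to the unique one of these two branches in which it occurs. No edge joins the two sides, so $Z$ separates $s$ from $t$. This proves Proposition 6. ∎

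## 8. Small adaptive width gives a solution

We prove Theorem 3(2) by contraposition. Let $F$ distinguish $A_0,A_1$ and have $\mathrm{adw}(F)\le k$. Fix a map with a certificate by Lemma 4. The weighting $\mu$ is feasible, so $F$ has a cheap decomposition and Proposition 6 applies.

Let $\mathcal Z$ be the set of $s$–$t$ separators of size $d$ contained in $U$. A *tile of $F$* is the light part of a fact mapped to a padded tile. Let $\mathcal E$ be the set of tiles of $F$ contained in $U$.

### Duality

There is no $y\in\mathbb R^U$ with $y(e)\le0$ for all $e\in\mathcal E$ and $y(Z)>0$ for all $Z\in\mathcal Z$.

Suppose there were. Extend $y$ by 0 on non-light vertices. On the remaining light vertices, choose values so negative that $y(e)\le0$ for every tile of $F$. For small $\varepsilon>0$, the weighting $\mu+\varepsilon y$ is nonnegative and at most 1 on every fact. So some decomposition has all bags of $(\mu+\varepsilon y)$-weight at most $k$. Since $F$ has finitely many vertex sets, this decomposition is cheap when $\varepsilon$ is small enough. By (c), one of its bags has weight $k+\varepsilon y(Z)>k$, a contradiction.

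Farkas' lemma now gives a probability distribution $\lambda$ on $\mathcal Z$ and numbers $z_e\ge0$ with
$$\sum_Z\lambda_Z\mathbf1_Z=\sum_{e\in\mathcal E}z_e\mathbf1_e.\tag{4}$$

### Uncrossing

Represent each separator as $L\cap R$ for a separation $(L,R)$ of $G$ with $s\notin R$ and $t\notin L$. Here $L\cup R=V(G)$, and no edge joins $L\setminus R$ to $R\setminus L$.

Replacing two separations by $(L\cap L',R\cup R')$ and $(L\cup L',R\cap R')$ preserves the sum of the indicators of their separators. By (b), both new separators again have size $d$. If the two separations are incomparable, this replacement strictly increases the sum of the values $(|L|-|R|)^2$.

Choose a distribution on separations that satisfies (4) and maximises the expectation of this value. Its support is a chain, with $L_1\subseteq L_2\subseteq\cdots$ and $R_1\supseteq R_2\supseteq\cdots$. Write $Z_i=L_i\cap R_i$, and let $\lambda_i$ be its probability. Each $Z_i$ is a copy of some $X_{q_i}$.

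For $u\in U$, the set $I(u)=\{i:u\in Z_i\}$ is an interval. Say that two nonempty intervals of integers *touch* if their union is an interval. Adjacent vertices with nonempty intervals have touching intervals, since a separation strictly between the intervals would separate them.

### Flow conservation

An *occurrence* consists of a node $\beta$ of $\Lambda$, its *label*, and a maximal nonempty interval of indices $i$ for which $\beta$ is an endpoint of $q_i$. Two properties follow from the definition:

- Distinct occurrences sharing an index have adjacent labels.
- Touching occurrences with the same label are equal.

A vertex $u$ with colour in $Y_\beta$ and $I(u)\neq\emptyset$ *belongs* to the occurrence of $\beta$ containing $I(u)$.

Consider a tile $e$ with $z_e>0$, on the arc $\beta\gamma$. By (4), all its vertices have nonempty intervals, and by (a) they are pairwise adjacent. Hence they belong to a single occurrence of $\beta$ and a single occurrence of $\gamma$, and these touch. Draw an arc between these occurrences, and say that $e$ *leaves* the first and *enters* the second.

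Fix an occurrence $o$ with interval $I$. Summing (4) over the vertices that belong to $o$ and have colours in group $j$ gives
$$2h\sum_{i\in I}\lambda_i=\sum_{e\text{ enters }o}z_e\big(h+\tau'_j(e)\big)+\sum_{e\text{ leaves }o}z_e\big(h-\tau_j(e)\big).$$
Subtract the average of these four equations. Since type vectors have coordinate sum zero,
$$\sum_{e\text{ enters }o}z_e\tau'(e)=\sum_{e\text{ leaves }o}z_e\tau(e).\tag{5}$$
By the first coordinate, an occurrence not labelled $\alpha_0$ or $\omega_0$ has an incoming arc if and only if it has an outgoing arc.

### The flow cannot branch

Since $\Lambda$ has girth at least 6, its non-backtracking walks of length at most 4 are induced paths.

Let $I_0,I_1,\dots$ be the intervals along a directed walk of occurrences. Intervals two or three steps apart are disjoint, while consecutive ones touch. Writing $I<J$ when $I$ lies entirely before $J$, we get
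$$I_i<I_{i+2}\iff I_i<I_{i+3}\iff I_{i+1}<I_{i+3}.\tag{6}$$
Thus there is no directed cycle. By (4) some $z_e$ is positive, so there is a directed path from an occurrence of $\alpha_0$ to an occurrence of $\omega_0$.

Call an occurrence $o$ on this path *inner* if its label is not $\alpha_0,\alpha_1,\omega_1$ or $\omega_0$. We claim that it has exactly one out-neighbour and one in-neighbour.

Every step from $o$, forwards or backwards, extends to two steps. Fix a backward walk of length two. By (6), all forward walks $o,o_1,o_2$ put the interval of $o_2$ on the same side of the interval $I$ of $o$, say the right side. Put $j=\max I+1$. Then the interval of $o_1$ contains $j-1$ or $j$, and the interval of $o_1$ or of $o_2$ contains $j$.

Take another forward walk $o,o'_1,o'_2$. One of $o_1,o_2$ shares the index $j$ with one of $o'_1,o'_2$, so their labels are equal or adjacent. If $o_1$ and $o'_1$ had different labels, the labels of $o_2,o_1,o,o'_1,o'_2$ would form an induced path, which is incompatible with this. Thus $o_1,o'_1$ have the same label. They touch, so they are equal. The argument for in-neighbours is symmetric.

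### Reading the solution

At an inner occurrence $o$, the common value in (5) is a positive multiple of $\langle\xi(o)\rangle$ for a unique $\xi(o)\in\mathbb R^2$.

For consecutive inner occurrences $o,o'$, the tiles leaving $o$ are exactly those entering $o'$. All their types have the form $(\langle\xi\rangle,\langle T\xi\rangle)$, where $T$ is the affine map on the corresponding arc of $\Lambda$. Therefore $\xi(o')=T\xi(o)$.

The first inner occurrence is entered along $\alpha_1\alpha_2$, so it has $\xi=(0,0)$. The last is left along $\omega_2\omega_1$, so it has $\xi_1=\xi_2$. Between them, the labels traverse a nonempty sequence of PCP pairs. Its two concatenations have the same value and hence are equal.

The instance is therefore solvable. This completes the proof of Theorem 3. ∎
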